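\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\oN}{\overline{\mathbb{N}}}
\newcommand{\bsE}{\boldsymbol{E}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\eB}{\mathcal{B}}
\newcommand{\eS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of a CLT for critical points]{A short proof of the CLT for critical points of Gaussian functions on a Euclidean space}
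\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{60D05, 60F05, 60G15}
\keywords{Gaussian random functions, critical points, Kac--Rice formula, finite range dependence, central limit theorem}

\begin{abstract}
We give a short proof of Nicolaescu's central limit theorem for the number of critical points of a Gaussian function in large cubes, including the positivity of the limiting variance. It rests on the Kac--Rice formula and the central limit theorem for i.i.d.\ variables, and makes no use of Wiener chaos.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a centered, stationary, isotropic Gaussian function on $\bR^m$, $m\geq 2$. Write $Z_N$ for the number of its critical points in the cube $T_N:=[-N,N]^m$, and put
\begin{equation}\label{zeta}
\zeta_N:=N^{-m/2}\bigl(Z_N-\bsE[Z_N]\bigr).
\end{equation}
Nicolaescu \cite{Ni} proved that, under smoothness and decay assumptions, $\zeta_N$ has a nondegenerate normal limit as $N\to\infty$. His argument goes through the Wiener chaos expansion of $Z_N$.

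We prove the same theorem by working only with first and second moments. Beyond textbook facts about Gaussian processes, Fourier transforms and Sobolev spaces, we quote two results: the Kac--Rice formula for the expected number of zeros of a Gaussian map, and the central limit theorem for i.i.d.\ variables.

\subsection*{Notations}

\begin{itemize}
\item $Z(Y,S)$ is the number of critical points of a function $Y$ in a Borel set $S$. Thus $Z_N=Z(X,T_N)$.
\item $(\cdot,\cdot)$ is the Euclidean inner product, and $|\cdot|$ is the Euclidean norm of a vector or a matrix. The conjugate transpose of $M$ is $M^*$.
\item $\eS_m$ is the space of real symmetric $m\times m$ matrices, with coordinates $(a_{ij})_{i\leq j}$ and the corresponding Lebesgue measure $dA$.
\item $C_0$ is the space of continuous functions on $\bR^m$ that vanish at infinity, with the sup norm.
\item $\oN:=\bN\cup\{\infty\}$ is the one-point compactification of $\bN=\{1,2,\dotsc\}$.
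\item $c$ is a positive constant whose value may change from line to line.
\end{itemize}

\section{Statement of the main result}

Let $K(t):=\bsE[X(t)X(0)]$, and let $\mu$ be the spectral measure of $X$, normalized by
\[
K(t)=(2\pi)^{-m/2}\int_{\bR^m}e^{-\ii(t,\lambda)}\mu(d\lambda).
\]

\subsection{The setup}

The hypotheses are those of \cite{Ni}.

\medskip
\noindent{\bf Assumption A1.} \textit{With probability one, $X$ is of class $C^3$.}

\medskip
\noindent{\bf Assumption A2.} \textit{The function $\max_{|\alpha|\leq 4}|\pa^\alpha K|$ is integrable and tends to $0$ at infinity.}

\medskip
\noindent{\bf Assumption A3.} \textit{We have $\mu(d\lambda)=w(|\lambda|)d\lambda$, where $w:\bR\to[0,\infty)$ is even, continuous and not identically zero, and $|\lambda|^4w(|\lambda|)$ lies in $L^1(\bR^m)\cap L^2(\bR^m)$.}

\medskip

Put
\[
f(\lambda):=(2\pi)^{-m/2}w(|\lambda|),\qquad d_m:=\int\lambda_1^2f\,d\lambda,\qquad h_m:=\int\lambda_1^2\lambda_2^2f\,d\lambda .
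\]
Jointly Gaussian variables that converge a.s.\ converge in $L^2$, so by {\bf A1} the function $X$ is three times differentiable in mean square. Hence $f$ has a finite sixth moment. Together with {\bf A3}, this gives
\begin{equation}\label{hyp}
(1+|\lambda|)^6f\in L^1(\bR^m),\qquad (1+|\lambda|)^4f\in L^2(\bR^m),\qquad \int f\,d\lambda>0.
\end{equation}
Finally, $\eS_m^1$ denotes $\eS_m$ with the centered Gaussian law for which
\begin{equation}\label{ens}
\bsE[a_{ij}a_{k\ell}]=\delta_{ij}\delta_{k\ell}+\delta_{ik}\delta_{j\ell}+\delta_{i\ell}\delta_{jk}.
\end{equation}

\subsection{The main result}

\begin{theorem}[{Nicolaescu \cite[Thm.~2.2]{Ni}}]\label{th: main}
Under Assumptions {\bf A1}, {\bf A2}, {\bf A3} we have the following.
\begin{enumerate}
\item For every $N$,
\begin{equation}\label{expect}
\bsE[Z_N]=C_m(w)(2N)^m,\qquad C_m(w)=\Bigl(\frac{h_m}{2\pi d_m}\Bigr)^{m/2}\bsE_{\eS_m^1}\bigl[\,|\det A|\,\bigr].
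\end{equation}
\item There is a constant $V_\infty\in(0,\infty)$ such that, as $N\to\infty$, we have $\var(Z_N)\sim V_\infty N^m$, and $\zeta_N$ converges in law to a centered normal variable of variance $V_\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of (2) uses only stationarity, {\bf A1} and (\ref{hyp}), and $N$ need not be an integer. Assumption {\bf A2} is never invoked, and isotropy serves only to evaluate the constant in (\ref{expect}). Gass \cite{Ga} has already shown, by other means, that isotropy can be dropped and that square integrable covariances suffice.
\end{remark}

\subsection{Outline of the proof}

We approximate $\sqrt f$ by functions with compactly supported Fourier transforms. This produces Gaussian functions $X_n$, coupled to $X$, whose restrictions to distant sets are independent.

The Kac--Rice formula expresses covariances of counts of critical points through a single smooth function $\Psi$ of finitely many variables. This function is even in the cross-covariance matrix $\Gamma$ of two jets and vanishes at $\Gamma=0$, so it is $O(|\Gamma|^2)$. After a crude estimate near the diagonal, the theorem follows from two observations.

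\begin{itemize}
\item The function $Y=rX+\sqrt{1-r^2}X'$, where $X'$ is an independent copy of $X$, has the law of $X$. So $\var(Z_N)$ dominates the covariance of the counts for $X$ and $Y$. For small $r$ the leading term of this covariance is the integral of a square. This gives $V_\infty>0$.
\item The difference between the counts for $X$ and $X_n$ has small variance per unit volume. Distant pairs of unit cubes are controlled by the bound on $\Psi$. Nearby pairs are controlled by Fatou's lemma, because a nondegenerate critical point survives a small perturbation. This reduces the limit law to that of an i.i.d.\ sum.
\end{itemize}

\subsection{Related work}

The proof in \cite{Ni} follows the work of Estrade and Le\'on \cite{EL} on the Euler characteristic. It regularizes the count, expands it in Hermite polynomials, bounds the tail by Arcones' inequality, and applies the fourth moment theorem to each chaos. Positivity of the variance comes from a term by term computation of the second chaos. The square integrability of the count and the contraction estimates are taken from \cite{EL}.

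Aza\"is, Dalmao and Delmas \cite{ADD} and Gass \cite{Ga} extended this method to functions that are not isotropic. Gass also replaced the computation of the second chaos by a spectral argument, and his proof is the simplest earlier one that we know. Ancona, Gass, Letendre and Stecconi \cite{AGLS} obtain a CLT by estimating all the cumulants instead; this requires $X$ to be $C^\infty$. The proof below needs no regularization, chaos expansion, fourth moment theorem or higher cumulants, and it includes the square integrability of the count.

Several of our ingredients come from earlier work. Approximation by processes of finite range was introduced by Malevich \cite{Mal} and Cuzick \cite{Cuz} to count zeros on the real line, and our argument is a multidimensional version of theirs. See \cite{BF,WLL} for later uses in dimension one. The blocks separated by corridors are Bernstein's \cite{Be}. The treatment of the diagonal by a divided difference is standard; see \cite{EF,EL} for sharper results. Quadratic bounds on two-point functions also underlie the $L^2$ hypotheses in \cite{AGLS,Cuz}. The splitting into near and far unit cubes occurs in \cite{EL,Ni}, and Fatou's lemma is used in \cite{EL} to get the $L^2$ convergence of a different approximation.

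In the proof of positivity we use the classical Gaussian interpolation and Plackett's identity \cite{Pl}. The integral (\ref{square}) that results is, in the language of \cite{Ni,Ga}, the variance per unit volume of the second chaos. The last step, that a spectral density cannot be carried by the zero set of a polynomial, is the one used by Gass \cite{Ga}.

\section{Proof of the main result}

\subsection{Approximations of finite range}

Let $\eB$ be the space of real, even, measurable functions $g$ on $\bR^m$ such that
\[
\Vert g\Vert:=\bigl\Vert(1+|\lambda|)^3g\bigr\Vert_{L^2}+\bigl\Vert(1+|\lambda|)^2g\bigr\Vert_{L^4}<\infty .
\]
By (\ref{hyp}), $g_\infty:=\sqrt f$ is a nonzero element of $\eB$. The even functions in $C_c^\infty$ are dense in $\eB$. Multiplying the Fourier transform of such a function by wider and wider smooth even cutoffs approximates it in the Schwartz topology, hence in $\eB$. So there are nonzero Schwartz functions $g_n\in\eB$, $n\in\bN$, with compactly supported Fourier transforms and
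\[
\Vert g_n-g_\infty\Vert\leq 2^{-n}.
\]
Let $W$ be a real white noise on $\bR^m$. For $a\in\oN$ define
\[
X_a(t):=\int g_a(\lambda)\bigl(\cos(t,\lambda)+\sin(t,\lambda)\bigr)W(d\lambda).
\]
Since the $g_a$ are even,
\begin{equation}\label{covab}
\bsE\bigl[X_a(s)X_b(t)\bigr]=\int e^{\ii(s-t,\lambda)}g_ag_b\,d\lambda .
\end{equation}
Thus the $X_a$ are jointly stationary. The function $X_\infty$ has the covariance of $X$, so we may take $X=X_\infty$. For $n\in\bN$ the covariance of $X_n$ is a multiple of $\widehat g_n*\widehat g_n$, so it is smooth and compactly supported. We use a smooth version of $X_n$.

Consider the jets
\[
J_a(t):=\bigl(\nabla X_a(t),\nabla^2X_a(t)\bigr)\in\bR^m\times\eS_m,
\]
viewed as column vectors with entries $\pa^\alpha X_a(t)$, $1\leq|\alpha|\leq 2$. Let $v(\lambda)$ be the column vector with entries $(\ii\lambda)^\alpha$. Differentiating (\ref{covab}) we get
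\begin{equation}\label{gamma}
\Gamma_{ab}(t):=\bsE\bigl[J_a(t)J_b(0)^*\bigr]=\int e^{\ii(t,\lambda)}\,vv^*\,g_ag_b\,d\lambda .
\end{equation}
We write $\Sigma_a:=\Gamma_{aa}(0)$ for the covariance matrix of $J_a(t)$.

\begin{lemma}\label{lem: jets}
\textup{(i)} The map $(a,b)\mapsto\Gamma_{ab}$ is continuous from $\oN\times\oN$ to $C_0$, and also to $L^2(\bR^m)$.

\textup{(ii)} For $a\in\oN$ and $t\neq 0$ the Gaussian vector $(J_a(t),J_a(0))$ is nondegenerate. In particular, $\Sigma_a$ is positive definite.
\end{lemma}

\begin{proof}
(i) We have $|v|\leq c(1+|\lambda|)^2$. By the Cauchy--Schwarz inequality, the bilinear map $(g,h)\mapsto vv^*gh$ is bounded from $\eB\times\eB$ to $L^1\cap L^2$. The Fourier transform is bounded from $L^1$ to $C_0$ and from $L^2$ to $L^2$.

(ii) The variance of $(x,J_a(t))+(y,J_a(0))$ is $\int|P_xe^{\ii(t,\lambda)}+P_y|^2g_a^2\,d\lambda$, where $P_x(\lambda):=\sum_\alpha x_\alpha(\ii\lambda)^\alpha$. If it is zero, the real analytic function $P_xe^{\ii(t,\lambda)}+P_y$ vanishes on a set of positive measure, hence everywhere. Since $e^{\ii(t,\lambda)}$ is not a rational function of $\lambda$, this forces $P_x=P_y=0$, that is, $x=y=0$.
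\end{proof}

\subsection{The first two moments}

We use the following form of the Kac--Rice formula \cite[Thm.~6.2 and Prop.~6.5]{AW}.

\begin{theorem}[Kac--Rice]\label{th: KR}
Let $U\subset\bR^d$ be open, and let $F:U\to\bR^d$ be an a.s.\ $C^2$ Gaussian map such that each $F(x)$ is nondegenerate, with density $p_{F(x)}$. Then a.s.\ $\det F'\neq0$ at every zero of $F$, and for every Borel set $S\subset U$,
\[
\bsE\bigl[\#\{x\in S:\ F(x)=0\}\bigr]=\int_S\bsE\bigl[\,|\det F'(x)|\;\big|\;F(x)=0\,\bigr]\,p_{F(x)}(0)\,dx .
\]
\end{theorem}

Let $p_\Sigma$ be the centered Gaussian density with covariance matrix $\Sigma$, and let $p_{\Sigma,\Sigma',\Gamma}$ be the one with covariance matrix $\left(\begin{smallmatrix}\Sigma&\Gamma\\ \Gamma^*&\Sigma'\end{smallmatrix}\right)$. On the space $\bR^m\times\eS_m$ of jets $(u,A)$ consider the measure $\nu:=\delta_0(du)\otimes|\det A|\,dA$, and define
\[
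\rho(\Sigma):=\int p_\Sigma\,d\nu>0,
\]
\[
\Psi(\Sigma,\Sigma',\Gamma):=\iint p_{\Sigma,\Sigma',\Gamma}(x,y)\,\nu(dx)\nu(dy)-\rho(\Sigma)\rho(\Sigma').
\]
These functions are defined wherever the covariance matrices involved are positive definite. They are smooth there: $\nu$ has polynomial growth, so we can differentiate under the integral sign.

Theorem \ref{th: KR} with $F=\nabla X_a$ shows that the critical points of $X_a$ are a.s.\ nondegenerate, and that
\begin{equation}\label{mean}
\bsE\bigl[Z(X_a,S)\bigr]=\rho_a\vol(S),\qquad\rho_a:=\rho(\Sigma_a).
\end{equation}
In particular, a fixed null set a.s.\ contains no critical points. The third moments of $f$ vanish, so $\nabla X(0)$ and $\nabla^2X(0)$ are independent. Because $f$ is radial, $\nabla X(0)$ has covariances $d_m\delta_{ij}$, and $h_m^{-1/2}\nabla^2X(0)$ has the covariances (\ref{ens}). Hence $\rho_\infty=C_m(w)$, which proves (\ref{expect}).

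Next, let $Y,Y'$ be centered, jointly Gaussian, jointly stationary $C^3$ functions. Suppose that the jet of $Y$ at $s$ and the jet of $Y'$ at $t$ have covariance matrices $\Sigma,\Sigma'$ and cross-covariance $\Gamma(s-t)$. Apply Theorem \ref{th: KR} to $F(s,t)=(\nabla Y(s),\nabla Y'(t))$, whose Jacobian is $\det\nabla^2Y(s)\det\nabla^2Y'(t)$. For any Borel set $S\subset\bR^{2m}$ on which the pair of jets is nondegenerate, we get
\begin{equation}\label{pairs}
\begin{split}
\bsE\bigl[\#\{(s,t)\in S:\ &\nabla Y(s)=\nabla Y'(t)=0\}\bigr]\\
&=\int_S\Bigl(\rho(\Sigma)\rho(\Sigma')+\Psi\bigl(\Sigma,\Sigma',\Gamma(s-t)\bigr)\Bigr)ds\,dt .
\end{split}
\end{equation}

Clearly $\Psi(\Sigma,\Sigma',0)=0$. Moreover, $\Psi$ is even in $\Gamma$, because $p_{\Sigma,\Sigma',-\Gamma}(x,y)=p_{\Sigma,\Sigma',\Gamma}(x,-y)$ and $\nu$ is invariant under $y\mapsto -y$. By Lemma \ref{lem: jets} the $\Sigma_a$ form a compact set of positive definite matrices. Taylor's formula now gives $c,\delta>0$ such that, for all $a,b\in\oN$ and $|\Gamma|\leq\delta$, the value $\Psi(\Sigma_a,\Sigma_b,\Gamma)$ is defined and
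\begin{equation}\label{quad}
\bigl|\Psi(\Sigma_a,\Sigma_b,\Gamma)\bigr|\leq c|\Gamma|^2 .
\end{equation}
The $\Gamma_{ab}$ form a compact subset of $C_0$, so there is an $R_0>0$ such that $|\Gamma_{ab}(t)|\leq\delta$ for all $a,b$ and all $|t|\geq R_0$. Thus
\[
\kappa_{ab}(t):=\Psi\bigl(\Sigma_a,\Sigma_b,\Gamma_{ab}(t)\bigr)
\]
is defined for $|t|\geq R_0$. When $a=b$ it is defined for all $t\neq0$, by Lemma \ref{lem: jets}(ii).

\begin{lemma}\label{lem: kappa}
\textup{(i)} The quantity $\tau(R):=\sup_{a,b}\int_{|t|\geq R}|\kappa_{ab}|\,dt$ is finite for $R\geq R_0$ and tends to $0$ as $R\to\infty$.

\textup{(ii)} For each $R>0$ there is a $c$ such that $|\kappa_{aa}(t)|\leq c|t|^{1-m}$ for all $a\in\oN$ and $0<|t|\leq R$.
\end{lemma}

\begin{proof}
(i) This follows from (\ref{quad}), since the $\Gamma_{ab}$ form a compact subset of $L^2$.

(ii) Write $t=re$ with $|e|=1$, and put
\[
H(s):=\nabla^2X_a(s),\qquad D:=\int_0^1H(\theta re)e\,d\theta,
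\]
so that $\nabla X_a(t)-\nabla X_a(0)=rD$. With $G:=(\nabla X_a(t),\nabla X_a(0))$ we have
\begin{equation}\label{twopt}
\kappa_{aa}(t)+\rho_a^2=p_G(0)\,\bsE\bigl[\,|\det H(0)\det H(t)|\;\big|\;G=0\,\bigr].
\end{equation}
The covariance matrix of $(\nabla X_a(0),D)$ is a continuous function of $(a,r,e)$ on the compact space $\oN\times[0,R]\times S^{m-1}$. It is everywhere positive definite by Lemma \ref{lem: jets}(ii); at $r=0$ we use that $D=H(0)e$ and that $A\mapsto Ae$ maps $\eS_m$ onto $\bR^m$. So its determinant is bounded below, and a linear change of variables gives $p_G(0)\leq cr^{-m}$.

To bound the other factor in (\ref{twopt}), note that $\bsE|H(s)|^2\leq c$ and
\[
\bsE|H(s)-H(0)|^2=\int|\lambda|^4\,|e^{\ii(s,\lambda)}-1|^2g_a^2\,d\lambda\leq\Vert g_a\Vert^2|s|^2 .
\]
Hence $\bsE|H(0)e-D|^2\leq cr^2$. When $G=0$ we have $D=0$, and Hadamard's inequality gives
\[
|\det H(0)\det H(t)|\leq|H(0)e-D|\cdot|H(0)|^{m-1}\cdot|H(t)|^m .
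\]
Conditioning on $G=0$ keeps $H(0)e-D$, $H(0)$ and $H(t)$ centered Gaussian, and does not increase their variances. By H\"older's inequality and the equivalence of Gaussian moments, the conditional expectation in (\ref{twopt}) is at most $cr$. Thus $0\leq\kappa_{aa}(t)+\rho_a^2\leq cr^{1-m}$. This proves (ii), because the $\rho_a$ are bounded and $r\leq R$.
\end{proof}

The lemma shows that $\kappa_{aa}\in L^1(\bR^m)$. Let $S\subset\bR^m$ be a bounded Borel set. Applied to $S\times S$ minus the diagonal, (\ref{pairs}) computes the second factorial moment of $Z(X_a,S)$. With (\ref{mean}) it yields
\begin{equation}\label{var}
\var Z(X_a,S)=\rho_a\vol(S)+\iint_{S\times S}\kappa_{aa}(s-t)\,ds\,dt\leq c\vol(S).
\end{equation}

\subsection{Asymptotic variance}

For any $h\in L^1(\bR^m)$, dominated convergence gives
\begin{equation}\label{avg}
\frac1{(2N)^m}\iint_{T_N\times T_N}h(s-t)\,ds\,dt=\int h(t)\prod_{i=1}^m\Bigl(1-\frac{|t_i|}{2N}\Bigr)_+dt\;\longrightarrow\;\int h\,dt .
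\end{equation}
Therefore, by (\ref{var}),
\begin{equation}\label{vinf}
\lim_{N\to\infty}N^{-m}\var(Z_N)=V_\infty:=2^m\Bigl(\rho_\infty+\int\kappa_{\infty\infty}\,dt\Bigr)<\infty .
\end{equation}

\begin{proposition}\label{prop: pos}
$V_\infty>0$.
\end{proposition}

\begin{proof}
Write $\Sigma=\Sigma_\infty$ and $\Gamma=\Gamma_{\infty\infty}$, and take $r\in(0,1)$ with $r\sup|\Gamma|\leq\delta$. Let $X'$ be an independent copy of $X$ and set $Y:=rX+\sqrt{1-r^2}X'$. Since $Y$ has the law of $X$, the Cauchy--Schwarz inequality gives
\[
\var(Z_N)\geq\cov\bigl(Z(X,T_N),Z(Y,T_N)\bigr).
\]
The jets of $X$ and $Y$ have cross-covariance $r\Gamma(s-t)$, so (\ref{pairs}) and (\ref{quad}) apply on all of $\bR^{2m}$, diagonal included. Using (\ref{avg}) we obtain
\begin{equation}\label{lower}
2^{-m}V_\infty\geq I(r):=\int\Psi\bigl(\Sigma,\Sigma,r\Gamma(t)\bigr)dt .
\end{equation}

We show that $I(r)>0$ for small $r$. Taking Fourier transforms in $(x,y)$ one sees that the density $p=p_{\Sigma,\Sigma,r\Gamma}(x,y)$ satisfies Plackett's identity
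\[
\pa_rp=\sum_{\alpha,\beta}\Gamma_{\alpha\beta}\,\pa_{x_\alpha}\pa_{y_\beta}p .
\]
Apply it twice, set $r=0$, where $p=p_\Sigma(x)p_\Sigma(y)$, and integrate against $\nu\otimes\nu$. The result is
\[
\pa_r^2\big|_{r=0}\Psi(\Sigma,\Sigma,r\Gamma)=\tr(Q\Gamma Q\Gamma^*),\qquad Q:=\int\nabla^2p_\Sigma\,d\nu .
\]
The matrix $Q$ is real and symmetric, so $v^*Qv$ is a real polynomial in $\lambda$. We have $r^{-2}|\Psi(\Sigma,\Sigma,r\Gamma)|\leq c|\Gamma|^2\in L^1$ by (\ref{quad}). Dominated convergence, (\ref{gamma}) and Plancherel's theorem give
\begin{equation}\label{square}
\lim_{r\to0}\frac{I(r)}{r^2}=\frac12\int\tr(Q\Gamma Q\Gamma^*)\,dt=\frac{(2\pi)^m}{2}\int(v^*Qv)^2f^2\,d\lambda .
\end{equation}
The zero set of a nonzero polynomial is a null set, so it remains to check that $v^*Qv\not\equiv0$.

Let $M$ be the covariance matrix of $\nabla X(0)$. Since $\nabla X(0)$ and $\nabla^2X(0)$ are independent, $p_\Sigma(u,A)=e^{-(M^{-1}u,u)/2}p_\Sigma(0,A)$. Thus the $(u,u)$ block of $Q$ is $-\rho_\infty M^{-1}$, and
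\[
v^*Qv=-\rho_\infty(M^{-1}\lambda,\lambda)+\text{terms of degree at least }3.
\]
This is not the zero polynomial.
\end{proof}

\subsection{The approximation error}

Let $B:=(0,1)^m$.

\begin{lemma}\label{lem: cube}
As $n\to\infty$, $Z(X_n,B)\to Z(X,B)$ in $L^2$.
\end{lemma}

\begin{proof}
Put $\xi_a:=Z(X_a,B)$. By Lemma \ref{lem: jets} and the continuity of $\rho$ and $\Psi$, we have $\rho_n\to\rho_\infty$ and $\kappa_{nn}(t)\to\kappa_{\infty\infty}(t)$ for each $t\neq0$. Lemma \ref{lem: kappa}(ii) lets us apply dominated convergence in (\ref{var}), so $\bsE[\xi_n^2]\to\bsE[\xi_\infty^2]<\infty$.

By (\ref{covab}), the derivatives of $X_n-X$ of order at most $3$ are centered Gaussian with variance at most $\Vert g_n-g_\infty\Vert^2\leq4^{-n}$. Fix $q>m$. The Sobolev embedding $W^{3,q}(B)\subset C^2(\bar B)$ gives
\[
\bsE\Vert X_n-X\Vert_{C^2(\bar B)}^q\leq c\sum_{|\alpha|\leq3}\int_B\bsE|\pa^\alpha(X_n-X)|^q\,dt\leq c\,2^{-nq}.
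\]
This is summable, so a.s.\ $X_n\to X$ in $C^2(\bar B)$. Almost surely, $X$ has finitely many critical points in the open cube $B$, all nondegenerate. By the implicit function theorem each of them persists under $C^2$-small perturbations. Hence $\liminf\xi_n\geq\xi_\infty$ a.s., and Fatou's lemma gives $\liminf\bsE[\xi_n\xi_\infty]\geq\bsE[\xi_\infty^2]$. It follows that
\[
\limsup_{n\to\infty}\bsE\bigl[(\xi_n-\xi_\infty)^2\bigr]\leq\bsE[\xi_\infty^2]-2\bsE[\xi_\infty^2]+\bsE[\xi_\infty^2]=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop: err}
There are numbers $\ve_n\to0$ such that, for every finite union $S$ of cubes $B+j$, $j\in\bZ^m$,
\[
\var\bigl(Z(X,S)-Z(X_n,S)\bigr)\leq\ve_n\vol(S).
\]
\end{proposition}

\begin{proof}
For fixed $n$ the family $\eta_j:=Z(X,B+j)-Z(X_n,B+j)$ is stationary, so the inequality holds with
\[
\ve_n:=\sum_{j\in\bZ^m}|\cov(\eta_j,\eta_0)|.
\]
Fix $R\geq R_0$. Finitely many cubes $B+j$ lie within distance $R$ of $B$. Each of them contributes at most $\var(\eta_0)$, which tends to $0$ as $n\to\infty$ by Lemma \ref{lem: cube}. For every other $j$, (\ref{mean}) and (\ref{pairs}) give
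\[
\cov(\eta_j,\eta_0)=\int_B\int_{B+j}\bigl(\kappa_{\infty\infty}-\kappa_{\infty n}-\kappa_{n\infty}+\kappa_{nn}\bigr)(s-t)\,ds\,dt .
\]
These $j$ together contribute at most $4\tau(R)$. Thus $\limsup\ve_n\leq4\tau(R)$, and we let $R\to\infty$, using Lemma \ref{lem: kappa}(i).
\end{proof}

\subsection{Conclusion}

In view of (\ref{vinf}) and Proposition \ref{prop: pos}, only the convergence in law remains to be proved. Fix $\ve>0$, and choose $n$ with $2^m\ve_n\leq\ve^2$. Choose $R\in\bN$ such that the covariance of $X_n$ vanishes for $|t|\geq R$. For $\ell\in\bN$, let $S_N$ be the union of those cubes
\[
(0,\ell)^m+(\ell+R)j,\qquad j\in\bZ^m,
\]
that are contained in $T_N$. Their number is asymptotic to $(2N)^m/(\ell+R)^m$, so $\vol(S_N)/\vol(T_N)\to\ell^m/(\ell+R)^m$. By (\ref{var}) we can fix $\ell$ so large that
\[
\limsup_{N\to\infty}N^{-m}\var Z(X,T_N\setminus S_N)\leq\ve^2 .
\]
Put $\zeta_N':=N^{-m/2}\bigl(Z(X_n,S_N)-\bsE[Z(X_n,S_N)]\bigr)$. Up to a null set, $S_N$ is a union of cubes $B+j$, and
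\[
Z_N-Z(X_n,S_N)=Z(X,T_N\setminus S_N)+\bigl(Z(X,S_N)-Z(X_n,S_N)\bigr).
\]
Proposition \ref{prop: err} therefore gives
\begin{equation}\label{close}
\limsup_{N\to\infty}\Vert\zeta_N-\zeta_N'\Vert_{L^2}\leq2\ve .
\end{equation}

The cubes of side $\ell$ that make up $S_N$ are at distance at least $R$ from each other. The numbers of critical points of $X_n$ in them are thus i.i.d., with a law that does not depend on $N$ and has finite variance by (\ref{var}). By the classical central limit theorem, $\zeta_N'$ converges in law to a centered normal variable of variance $V':=\lim\var(\zeta_N')\geq0$. From (\ref{vinf}) and (\ref{close}) we get $|\sqrt{V'}-\sqrt{V_\infty}|\leq2\ve$. Hence, for every $\theta\in\bR$,
\[
\limsup_{N\to\infty}\Bigl|\bsE\bigl[e^{\ii\theta\zeta_N}\bigr]-e^{-\theta^2V_\infty/2}\Bigr|\leq2\ve|\theta|+\Bigl|e^{-\theta^2V'/2}-e^{-\theta^2V_\infty/2}\Bigr|\leq4\ve|\theta| .
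\]
Since $\ve$ is arbitrary, Theorem \ref{th: main} follows. \qed

\begin{thebibliography}{99}

\bibitem{AGLS} M. Ancona, L. Gass, T. Letendre, M. Stecconi: {\sl Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems}, \textsf{arXiv:2501.10226}.

\bibitem{ADD} J.-M. Aza\"is, F. Dalmao, C. Delmas: {\sl Multivariable CLT for critical points}, \textsf{arXiv:2401.09117}.

\bibitem{AW} J.-M. Aza\"is, M. Wschebor: {\sl Level Sets and Extrema of Random Processes and Fields}, John Wiley \& Sons, 2009.

\bibitem{Be} S. Bernstein: {\sl Sur l'extension du th\'eor\`eme limite du calcul des probabilit\'es aux sommes de quantit\'es d\'ependantes}, Math. Ann. {\bf 97}(1927), 1--59.

\bibitem{BF} J. Buckley, N. Feldheim: {\sl The winding of stationary Gaussian processes}, Probab. Theory Related Fields {\bf 172}(2018), \textsf{arXiv:1606.08208}.

\bibitem{Cuz} J. Cuzick: {\sl A central limit theorem for the number of zeros of a stationary Gaussian process}, Ann. Probab. {\bf 4}(1976), 547--556.

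\bibitem{EF} A. Estrade, J. Fournier: {\sl Number of critical points of a Gaussian random field: condition for a finite variance}, Statist. Probab. Lett. {\bf 118}(2016), 94--99.

\bibitem{EL} A. Estrade, J. R. Le\'on: {\sl A central limit theorem for the Euler characteristic of a Gaussian excursion set}, Ann. Probab. {\bf 44}(2016), 3849--3878.

\bibitem{Ga} L. Gass: {\sl Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points}, \textsf{arXiv:2501.07356}.

\bibitem{Mal} T. L. Malevich: {\sl Asymptotic normality of the number of crossings of the zero level by a Gaussian process}, Theory Probab. Appl. {\bf 14}(1969), 287--295.

\bibitem{Ni} L. I. Nicolaescu: {\sl A CLT concerning critical points of random functions on a Euclidean space}, Stochastic Process. Appl. {\bf 127}(2017), \textsf{arXiv:1509.06200}.

\bibitem{Pl} R. L. Plackett: {\sl A reduction formula for normal multivariate integrals}, Biometrika {\bf 41}(1954), 351--360.

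\bibitem{WLL} Y. Wang, D. Lu, S.-H. Liu: {\sl Berry--Esseen bounds for the number of real zeros of Gaussian Weyl polynomials}, \textsf{arXiv:2609.12734}.

\end{thebibliography}

\end{document}
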